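# Latent Capacity Region of Broadcast With Class-Symmetric Common Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study broadcast with a message for every subset of $K$ receivers. The receivers are divided into classes, and the rates need only be symmetric within each class. Tian determined the latent capacity region when there is one class. We determine it for two classes of arbitrary sizes, and for three classes of sizes $(K-2,1,1)$. In these cases it is a polytope, achieved by rate splitting and linear erasure coding. For $K\ge7$ this list is complete: for every other partition these operations are strictly suboptimal. We also show that for a fixed partition into four classes the region is not semialgebraic, so no finite description of the same kind exists in general.

**Index terms.** Broadcast channel, common message, combination network.

## I. Introduction

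The achievability of one rate vector on a broadcast channel implies the achievability of others, whatever the channel law. For example, a bit delivered to two receivers can serve as a private bit for either of them, and two private bits can carry one common bit. The set of all consequences of a rate vector $\mathbf R^*$ is its *latent capacity region*.

Grokop and Tse [1] posed the problem of finding this region, and solved it for two and three receivers. Tian [2] solved it for any number of receivers, assuming that the rate of a message depends only on how many receivers want it. Salimi, Liu and Cui [3] recovered both results from generalized cut-set bounds. Romero and Varanasi [4] showed that one scheme, rate splitting followed by superposition coding, achieves both regions. The other exact results that we know of restrict the set of messages [5], [6].

How much symmetry does this scheme need in order to be optimal? We divide the receivers into classes and require symmetry only within each class. Chen and Yeung [7] used the same kind of symmetry to study entropy functions. We prove the following.

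1. The scheme is optimal for two classes of any sizes, and for class sizes $(K-2,1,1)$. This contains the main theorem of [2] and the three-receiver broadcast theorem of [1].
2. For $K\ge7$, it is suboptimal for every other partition into at least three classes.
3. For some partition into four classes, no finite system of polynomial inequalities describes the region.

The achievability proof uses the scheme of [4], in the linear form used in [5]. We allow intermediate rates to be negative, an idea found in the block Markov scheme of [5]. The main new ingredient is the converse, which converts the entropies of an arbitrary code into rates for this scheme.

The third result builds on the embedding of entropy functions into networks by Chan and Grant [8]. It also uses a unicast gadget of Dougherty and Zeger [9], and parity links like those that relate network coding to index coding [10]. What is new there is that four classes suffice, a number suggested by the universality of configurations of four flags [11].

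## II. Problem Definition and Preliminaries

As in [2], a broadcast channel with $K$ receivers may have memory. Each nonempty set $A$ of receivers has an independent uniform message $W_A$ of rate $R_A$. The capacity region is the closure of the set of rate vectors achievable with vanishing average error probability.

Partition the receivers into classes $G_1,\dots,G_m$ of sizes $K_1,\dots,K_m$. The *type* of $A$ is
$$(|A\cap G_1|,\dots,|A\cap G_m|).$$
Let $\mathcal T$ be the set of nonzero types, ordered coordinatewise. A set $\mathcal U\subseteq\mathcal T$ is an *up-set* if $p\in\mathcal U$ and $q\ge p$ imply $q\in\mathcal U$.

A rate vector is *class-symmetric* if $R_A$ depends only on the type of $A$. We describe such a vector by the **total** rate $R(p)$ of the messages of each type $p$. For a function $h$ on $\mathcal T$ and a set $\mathcal S\subseteq\mathcal T$, write $h(\mathcal S)=\sum_{p\in\mathcal S}h(p)$.

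**Definition 1.** For class-symmetric $\mathbf R^*$, the latent capacity region $\mathcal C(\mathbf R^*)$ consists of the class-symmetric vectors that lie in every capacity region containing $\mathbf R^*$.

The *combination network* with capacities $\mathbf C$ has a noiseless link $X_A$ to each set $A$. In $n$ uses, this link delivers $\lfloor nC_A\rfloor$ bits to every member of $A$. Write $\mathbf C\succeq\mathbf R$ if $\mathbf R$ is in the capacity region of this network. The following facts are proved in Appendix A. The first underlies [1] and [2].

**Lemma 1.** For nonnegative vectors:

1. $\mathbf C\succeq\mathbf R$ if and only if every capacity region containing $\mathbf C$ contains $\mathbf R$.
2. The relation $\succeq$ is transitive, and the pairs satisfying it form a closed convex cone.
3. Whether $\mathbf C\succeq\mathbf R$ depends only on $\mathbf R-\mathbf C$.
4. If $\mathbf C\succeq\mathbf R$, the class-symmetric vectors with the same totals by type are also so related.

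Suppose that $\mathbf C\succeq\mathbf R$. Take codes whose rates tend to $\mathbf R$ and whose error probabilities tend to zero. Divide all joint entropies of messages and links by the block length, and pass to a convergent subsequence. We call the limit $H$ a *limiting entropy function*, and say that $U$ is a function of $V$ when $H(U|V)=0$.

The limit satisfies all Shannon inequalities. The messages are independent, $H(W_A)=R_A$, and $H(X_A)\le C_A$. By Fano's inequality, the messages of each receiver are functions of its links.

## III. Main Results

Call $(p,q)$ an *edge* if $p,q\in\mathcal T$ and $q-p$ is a unit vector. A *flow* $r$ assigns a nonnegative number to each edge. Its net inflow at $p$ is
$$\partial r(p)=\sum_q r(q,p)-\sum_q r(p,q).$$
Define $\mathcal C^*(\mathbf R^*)$ as the set of $\mathbf R\ge0$ for which there are flows $\sigma,r_1,\dots,r_m$ with
$$p_c\big(R(p)+\partial\sigma(p)\big)\le p_cR^*(p)+\partial r_c(p)\qquad(p\in\mathcal T,\ 1\le c\le m).\tag{1}$$
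The flow $\sigma$ reassigns parts of messages to larger sets of receivers. The flow $r_c$ records how class $c$ uses links to decode messages addressed to larger sets. For two classes, (1) is a linear program with $O(K_1K_2)$ variables and constraints.

Let $\mathcal W$ be the set of nondecreasing functions on $\mathcal T$ that can be written as
$$w(p)=\sum_{c=1}^m p_c\,\xi_c(p),\qquad\text{each }\xi_c\text{ nonnegative and nonincreasing}.\tag{2}$$
Apply Farkas' lemma to (1) with multipliers $\xi_c(p)$. The columns of $r_c$ require $\xi_c$ to be nonincreasing, and the columns of $\sigma$ require $w$ to be nondecreasing. Hence
$$\mathcal C^*(\mathbf R^*)=\Big\{\mathbf R\ge0:\ \sum_p w(p)R(p)\le\sum_p w(p)R^*(p)\ \text{ for all }w\in\mathcal W\Big\}.\tag{3}$$

**Theorem 1.** For every partition, $\mathcal C^*(\mathbf R^*)\subseteq\mathcal C(\mathbf R^*)$. If there are at most two classes, or if the class sizes are $(K-2,1,1)$, then for every $\mathbf R^*\ge0$,
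$$\mathcal C(\mathbf R^*)=\mathcal C^*(\mathbf R^*).$$

*Example.* For one class, $\mathcal W$ consists of the nonnegative sequences with $w(j)$ nondecreasing and $w(j)/j$ nonincreasing. For $K=3$ its extreme rays are $(1,1,1)$, $(1,2,2)$, $(1,2,3)$ and $(2,2,3)$. Since $R(j)=\binom3jR_j$, these give the four inequalities displayed in [2].

**Theorem 2.** Suppose that three disjoint collections of classes contain at least $3$, $1$ and $2$ receivers, respectively. Then $\mathcal C(\mathbf R^*)\ne\mathcal C^*(\mathbf R^*)$ for every strictly positive $\mathbf R^*$.

**Corollary 1.** Let $K\ge7$ and let $\mathbf R^*$ be strictly positive. Then $\mathcal C(\mathbf R^*)=\mathcal C^*(\mathbf R^*)$ if and only if there are at most two classes or the class sizes are $(K-2,1,1)$.

One might still hope that finitely many additional operations would handle every partition. The last theorem excludes this.

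Let $\overline\Gamma^*_N$ be the closure of the set of entropy vectors of $N$ finite random variables. It is a convex cone [14]. Let $\overline\Gamma^{\rm lin}_N$ be the closed conic hull of the rank vectors of $N$ subspaces of binary vector spaces. A *polymatroid* is a nondecreasing submodular set function that vanishes on the empty set.

**Theorem 3.** For every $N$ there are a partition into four classes and an integer linear map $g\mapsto(\mathbf R^*_g,\mathbf R_g)$ such that, for every polymatroid $g$ on $N$ elements, both vectors are nonnegative and
$$g\in\overline\Gamma^{\rm lin}_N\ \Longrightarrow\ \mathbf R_g\in\mathcal C(\mathbf R^*_g)\ \Longrightarrow\ g\in\overline\Gamma^*_N.$$

**Corollary 2.** There is a fixed partition into four classes for which:

1. $\mathcal C(\mathbf R^*)$ is not semialgebraic for any strictly positive $\mathbf R^*$.
2. No algorithm decides whether a given rational polyhedron contains a pair $(\mathbf R^*,\mathbf R)$ with $\mathbf R\in\mathcal C(\mathbf R^*)$.

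## IV. Proof of the Forward Part of Theorem 1

Fix flows satisfying (1). Let $\mathbf Q$ be a constant function on $\mathcal T$ that exceeds the total value of all these flows, and put
$$\mathbf C=\mathbf R^*+\mathbf Q,\qquad h=\mathbf R+\mathbf Q+\partial\sigma\ge0.$$
We show that $\mathbf C\succeq h\succeq\mathbf R+\mathbf Q$. Lemma 1 then gives $\mathbf R\in\mathcal C(\mathbf R^*)$.

*Splitting.* For each edge $(p,q)$, divide $\sigma(p,q)$ equally among the pairs $A\subset B$ of types $p$ and $q$. Send that amount of $W_A$ as part of the message for $B$. The choice of $\mathbf Q$ ensures that each $W_A$ is long enough. Thus $h\succeq\mathbf R+\mathbf Q$.

*Coding.* Summing (1) over the types with $p_c=0$ shows that $r_c$ carries no flow out of those types. For $p_c\ge1$, define
$$r_c(p,p)=p_cC(p)-\sum_{q>p}r_c(p,q)\ge0.$$

Fix a receiver $k\in G_c$. Its links of type $p$ have total capacity $p_cC(p)/K_c$. Its messages of type $q$ have total rate $q_ch(q)/K_c$. Divide $r_c(p,q)/K_c$ equally among the pairs $k\in A\subseteq B$ of types $p$ and $q$. By (1) and symmetry, this is a fractional matching that respects the link capacities and covers all messages of receiver $k$.

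Now give message $B$ a total of $\lfloor\nu h_B\rfloor$ symbols, and link $A$ a total of $\lceil\nu C_A\rceil$ symbols, over a field with more than $K$ elements. Let each symbol on link $A$ be a linear combination, with indeterminate coefficients, of the symbols of all messages $B\supseteq A$. Each receiver then observes combinations of its own messages only.

The fractional matching implies Hall's condition, so each receiver's matrix has a maximal minor that is a nonzero polynomial. The product of these $K$ minors has degree at most $K$ in each coefficient. It is therefore nonzero at some point over the field, and at that point every receiver decodes. Letting $\nu\to\infty$ gives $\mathbf C\succeq h$. ∎

## V. Proof of the Converse Part of Theorem 1

Suppose that $\mathbf R^*\succeq\mathbf R$, and fix a limiting entropy function $H$. Inside an entropy, a set of types stands for all pairs $(X_A,W_A)$ whose type is in that set. Put
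$$\mathcal S^c_i=\{p\in\mathcal T:p_c\ge i\},$$
so that $\mathcal S^c_0=\mathcal T$ and $\mathcal S^c_{K_c+1}=\emptyset$.

### A. Two Preliminary Bounds

**Lemma 2.** For every up-set $\mathcal U$ and every class $c$,
$$R(\mathcal U)\le H(\mathcal U),\qquad \sum_{s=1}^{K_c}H(\mathcal S^c_s\mid\mathcal U)\le\sum_{p\notin\mathcal U}p_cR^*(p).$$

*Proof.* The first bound follows from the independence of the messages.

For the second, let $V^k_i$ consist of the pairs $(X_A,W_A)$ with $k\in A$ and $|A\cap G_c|=i$. The links of receiver $k$ determine its messages. Hence $H(V^k_1,\dots,V^k_{K_c}\mid\mathcal U)$ is at most the capacity of those of its links whose types are outside $\mathcal U$. Sum over $k\in G_c$, and apply the chain rule in decreasing order of $i$:
$$\sum_{p\notin\mathcal U}p_cR^*(p)\ge\sum_{i=1}^{K_c}\sum_{k\in G_c}H(V_i^k\mid\mathcal S^c_{i+1},\mathcal U)\ge\sum_{i=1}^{K_c}i\,H(\mathcal S^c_i\mid\mathcal S^c_{i+1},\mathcal U).$$
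The last step is Shearer's inequality [13], since each pair with $|A\cap G_c|=i$ belongs to exactly $i$ of the families $V_i^k$. The final sum equals $\sum_sH(\mathcal S^c_s\mid\mathcal U)$. ∎

**Lemma 3.** Let $w\in\mathcal W$ be written as in (2). Suppose that a real function $h$ on $\mathcal T$ satisfies, for all $\lambda\ge0$ and all $c$,
$$h(\mathcal U)\ge H(\mathcal U)\qquad\text{for }\mathcal U=\{w>\lambda\},\tag{4}$$
$$\sum_{p\notin\mathcal U}p_ch(p)\le\sum_{p\notin\mathcal U}p_cR^*(p)\qquad\text{for }\mathcal U=\{\xi_c\le\lambda\}.\tag{5}$$
Then $\sum_pw(p)R(p)\le\sum_pw(p)R^*(p)$.

*Proof.* Integrating (4) and (5) over $\lambda$, and using $R(\mathcal U)\le H(\mathcal U)$, gives
$$\sum_pw(p)R(p)\le\sum_pw(p)h(p)=\sum_c\sum_p\xi_c(p)p_ch(p)\le\sum_pw(p)R^*(p).\qquad∎$$

By (3), it remains to construct such an $h$ for each $w\in\mathcal W$. The left side of (5) equals $\sum_{s\ge1}h(\mathcal S^c_s\setminus\mathcal U)$. By Lemma 2, a sufficient condition for (5) is therefore
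$$h(\mathcal S^c_s\setminus\mathcal U)\le H(\mathcal S^c_s\mid\mathcal U)\qquad(1\le s\le K_c).\tag{6}$$

### B. Two Classes

We allow $K_2=0$, which covers the case of one class. Define
$$h(i,j)=I(\mathcal S^1_i;\mathcal S^2_j\mid\mathcal S^1_{i+1},\mathcal S^2_{j+1}).$$
This formula gives $h(0,0)=0$, so the zero type may be included in sums.

Fix an up-set $\mathcal U$. Let $t_i$ be the least $j$ with $(i,j)\in\mathcal U$, or $K_2+1$ if there is none. Then $\mathcal U\subseteq\mathcal S^1_{i+1}\cup\mathcal S^2_{t_i}$. Telescoping in $j$ gives
$$\sum_{j<t_i}h(i,j)=H(\mathcal S^1_i\mid\mathcal S^1_{i+1},\mathcal S^2_{t_i})\le H(\mathcal S^1_i\mid\mathcal S^1_{i+1},\mathcal U).$$
Summing over $i\ge s$ proves (6) for $c=1$. The case $c=2$ is symmetric.

Summing over all $i\ge0$ gives $h(\mathcal T\setminus\mathcal U)\le H(\mathcal T\mid\mathcal U)$, with equality when $\mathcal U$ is empty. Hence $h(\mathcal U)\ge H(\mathcal U)$, which is (4). This proves the converse for at most two classes.

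### C. Construction for Class Sizes $(K-2,1,1)$

In this case $h$ will depend on $w$ and $\xi_1$. Write $\mathcal S_i=\mathcal S^1_i$, for $0\le i\le K-1$. Define three *rows* of types,
$$\mathcal Y=\{(i,1,0)\}_i,\qquad\mathcal Z=\{(i,0,1)\}_i,\qquad\mathcal D=\{(i,1,1)\}_i.$$
Put $\mathcal Y_i=\mathcal Y\cap\mathcal S_i$, and define $\mathcal Z_i$ and $\mathcal D_i$ likewise. Each up-set has a unique representation
$$\mathcal U=\mathcal S_t\cup\mathcal Y_y\cup\mathcal Z_z\cup\mathcal D_d,\qquad d\le\min(y,z),\quad\max(y,z,1)\le t\le K-1.\tag{7}$$
We write $H'$ and $I'$ for entropy and information conditioned on $\mathcal D$, and $i\vee j$ for $\max(i,j)$.

Order the types in two ways. The *first order* lists them by nonincreasing $w$, and the *second order* by nondecreasing $\xi_1$. In both, break ties so that larger types come first. All initial segments are then up-sets. They include the sets in (4) and, for $c=1$, those in (5).

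For $\tau\in\mathcal Y\cup\mathcal Z$ and $0\le\ell\le K-1$, let $\Pi^\ell(\tau)$ consist of the types $\tau'\in\mathcal Y\cup\mathcal Z$ such that:

- $\tau'$ precedes $\tau$ in the first order; and
- either $\tau$ and $\tau'$ are in the same row, or at least one of them is in $\mathcal S_\ell$.

Define
$$a^\ell(i)=\sum_{\tau\in\mathcal Y}H'(\tau\mid\mathcal S_i,\Pi^\ell(\tau)),\qquad b^\ell(i)=\sum_{\tau\in\mathcal Z}H'(\tau\mid\mathcal S_i,\Pi^\ell(\tau)).$$
Each summand is nondecreasing in both $i$ and $\ell$, and it vanishes when $\tau\in\mathcal S_i$.

**Lemma 4.** For all $i$ and $\ell$,
$$a^\ell(i)\le H'(\mathcal Y\mid\mathcal S_i),\qquad b^\ell(i)\le H'(\mathcal Z\mid\mathcal S_i),\tag{8}$$
$$a^\ell(i)+b^\ell(i)=H'(\mathcal Y,\mathcal Z_\ell\mid\mathcal S_i)+H'(\mathcal Z\mid\mathcal Y_\ell,\mathcal Z_\ell,\mathcal S_i).\tag{9}$$

*Proof.* The set $\Pi^\ell(\tau)$ contains all predecessors of $\tau$ in its own row, so the chain rule gives (8). When $\ell=K-1$ it contains nothing else, and (9) follows.

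Let $\ell<K-1$. The right side of (9) is symmetric in the two rows, because it equals
$$H'(\mathcal Y,\mathcal Z_\ell\mid\mathcal S_i)+H'(\mathcal Y_\ell,\mathcal Z\mid\mathcal S_i)-H'(\mathcal Y_\ell,\mathcal Z_\ell\mid\mathcal S_i).$$
We may therefore assume that $(\ell,1,0)$ precedes $(\ell,0,1)$ in the first order.

For $\tau\in\mathcal Y\cup\mathcal Z_\ell$, the set $\Pi^\ell(\tau)$ is then exactly the set of predecessors of $\tau$ in $\mathcal Y\cup\mathcal Z_\ell$. These summands give the first term of (9). For $\tau\in\mathcal Z\setminus\mathcal Z_\ell$, it consists of $\mathcal Y_\ell$ and the predecessors of $\tau$ in $\mathcal Z$. These summands give the second term. ∎

Let $\ell_i$ be the value of $y\vee z$ for the shortest initial segment of the second order that contains $\mathcal S_i$. The sequence $\ell_i$ is nondecreasing. For any initial segment (7) of the second order,
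$$\ell_i\le y\vee z\le\ell_t\qquad(i<t).\tag{10}$$

Put $a_i=a^{\ell_i}(i)$, $b_i=b^{\ell_i}(i)$ and $e_i=H(\mathcal D\mid\mathcal S_i)$. All three vanish at $i=0$. Define
$$h(i,1,0)=a_{i+1}-a_i,\qquad h(i,0,1)=b_{i+1}-b_i,\qquad h(i,1,1)=e_{i+1}-e_i.$$
For $i\ge1$, choose $h(i,0,0)$ so that the four values with first coordinate $i$ sum to $H(\mathcal S_i\mid\mathcal S_{i+1})$. Thus $h(\mathcal S_s)=H(\mathcal S_s)$ for $s\ge1$.

### D. Verification

For an up-set (7) and $0\le s\le t$, put
$$\Delta(s)=(a_t-a_{y\vee s})+(b_t-b_{z\vee s}).$$
The definition of $h$ gives
$$h(\mathcal U\cap\mathcal S_s)=H(\mathcal S_t)+\Delta(s)+I(\mathcal S_{d\vee s};\mathcal D\mid\mathcal S_t).$$
We claim that
$$\Delta(s)\ge I'(\mathcal S_s;\mathcal U\mid\mathcal S_t)\quad\Longrightarrow\quad h(\mathcal U\cap\mathcal S_s)\ge I(\mathcal S_s;\mathcal U).\tag{11}$$
Since $\mathcal U\subseteq\mathcal S_d$, neither information term in (11) changes when $\mathcal S_s$ is replaced by $\mathcal S_{d\vee s}$. By the chain rule, the hypothesis therefore gives
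$$h(\mathcal U\cap\mathcal S_s)\ge H(\mathcal S_t)+I(\mathcal S_{d\vee s};\mathcal U,\mathcal D\mid\mathcal S_t)\ge I(\mathcal S_s;\mathcal U).$$

*Condition (4).* Let $\mathcal U$ be an initial segment of the first order. Compare $a_t$ with $a_y$, and $b_t$ with $b_z$, one summand at a time. This gives
$$\Delta(0)\ge\sum_{\tau\in\mathcal Y_y\cup\mathcal Z_z}H'(\tau\mid\mathcal S_t,\Pi^{\ell_t}(\tau))\ge H'(\mathcal U\mid\mathcal S_t).$$
The last step is the chain rule, since $\Pi^{\ell_t}(\tau)$ contains only predecessors of $\tau$ in $\mathcal Y_y\cup\mathcal Z_z$. Now (11) with $s=0$ gives (4).

*Condition (5) for class 1.* Let $\mathcal U$ be an initial segment of the second order. Both sides of (6) vanish for $s\ge t$, so let $1\le s<t$. By symmetry, assume that $y\le z$, and put $\ell=z$. By (10) and monotonicity,
$$\Delta(s)\ge\big[a^\ell(t)-a^\ell(y\vee s)\big]+\big[b^\ell(t)-b^\ell(\ell\vee s)\big].\tag{12}$$
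If one of the indices $y\vee s$ and $\ell\vee s$ equals $t$, the corresponding difference is zero on both sides.

If $s\ge\ell$, subtract (9) at $s$ from (9) at $t$. This gives
$$\Delta(s)\ge I'(\mathcal S_s;\mathcal Y,\mathcal Z_\ell\mid\mathcal S_t).$$
If $s<\ell$, then $y\vee s\le\ell$, and (8) gives
$$a^\ell(y\vee s)\le H'(\mathcal Y,\mathcal Z_\ell\mid\mathcal S_{y\vee s}),\qquad b^\ell(\ell)\le H'(\mathcal Z\mid\mathcal Y_\ell,\mathcal Z_\ell,\mathcal S_t).$$
Substitute these bounds and (9) at $t$ into (12). In both cases we obtain
$$\Delta(s)\ge I'(\mathcal S_{y\vee s};\mathcal Y,\mathcal Z_\ell\mid\mathcal S_t)\ge I'(\mathcal S_{y\vee s};\mathcal U\mid\mathcal S_t)=I'(\mathcal S_s;\mathcal U\mid\mathcal S_t).$$
The equality holds because $\mathcal U\setminus\mathcal D\subseteq\mathcal S_y$. Subtracting the conclusion of (11) from $h(\mathcal S_s)=H(\mathcal S_s)$ gives (6).

*Condition (5) for classes 2 and 3.* For any up-set (7), the bound (8) gives
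$$h\big((\mathcal Y\cup\mathcal D)\setminus\mathcal U\big)=a_y+e_d\le H(\mathcal Y\mid\mathcal S_y,\mathcal D)+H(\mathcal D\mid\mathcal S_d)\le H(\mathcal Y,\mathcal D\mid\mathcal Y_y,\mathcal D_d).$$
Lemma 2, applied to the up-set $\mathcal Y_y\cup\mathcal D_d$, bounds the last term by $R^*((\mathcal Y\cup\mathcal D)\setminus\mathcal U)$. This is (5) for class 2. Class 3 is symmetric, and Theorem 1 is proved. ∎

## VI. Proof of Theorem 2

First take the classes $\{1,2,3\}$, $\{4\}$ and $\{5,6\}$. We send five independent bits:

| Bit | $a$ | $b$ | $x$ | $u$ | $v$ |
|---|---|---|---|---|---|
| Wanted by | 1,4,5 | 4,5,6 | 1,2,5 | 1,2,3,5 | 1,2,3,5 |

We use seven one-bit links, with sums taken modulo two:

| Seen by | 1,4 | 2,4 | 1,5,6 | 2,5,6 | 1,3,5 | 2,3,5 | 1,2,5 |
|---|---|---|---|---|---|---|---|
| Content | $a$ | $a+b$ | $a+x$ | $a+b+x$ | $u$ | $v$ | $u+v+x$ |

Receivers 1 and 2 each recover $x$ from their first two links, and then recover $u$ and $v$. Receiver 1 also sees $a$, and receiver 3 sees $u$ and $v$. Receiver 4 recovers $a$ and $b$, and receiver 6 recovers $b$. Receiver 5 recovers $u,v,x,a,b$ in that order.

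For a type $(i,j,l)$, define
$$\xi_1=\begin{cases}3&j=0,\ l\le1\\2&\text{otherwise,}\end{cases}\qquad\xi_2=3,\qquad\xi_3=\begin{cases}5&i\le1,\ l\le1\\4&i=0,\ l=2\\3&\text{otherwise.}\end{cases}$$
These functions are nonincreasing. The values of $w=i\xi_1+j\xi_2+l\xi_3$, listed for $i=0,1,2,3$, are:

| | $l=0$ | $l=1$ | $l=2$ |
|---|---|---|---|
| $j=0$ | 0, 3, 6, 9 | 5, 8, 9, 12 | 8, 8, 10, 12 |
| $j=1$ | 3, 5, 7, 9 | 8, 10, 10, 12 | 11, 11, 13, 15 |

Thus $w$ is nondecreasing, and $w\in\mathcal W$. The links have total weight
$$5+5+8+8+9+9+9=53,$$
whereas the messages have total weight
$$10+11+9+12+12=54.$$

For a general partition as in the theorem, choose $(k_1,k_2,k_3)=(3,1,2)$ receivers from the three collections and use the same code. Let $n_\gamma(p)$ count the receivers of collection $\gamma$ in a set of type $p$, and let $\pi(p)=(\min(n_\gamma(p),k_\gamma))_{\gamma=1}^3$.

The function $w\circ\pi$ belongs to $\mathcal W$. Indeed, to each class in collection $\gamma$ assign the nonincreasing function
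$$\xi_\gamma(\pi(p))\,\frac{k_\gamma}{\max(k_\gamma,n_\gamma(p))},$$
and assign zero to all other classes. The two total weights remain $53$ and $54$.

By part 4 of Lemma 1, there are class-symmetric vectors $\mathbf C\succeq\mathbf R$ with these weights. For strictly positive $\mathbf R^*$ and small $\varepsilon>0$, parts 2 and 3 show that $\mathbf R^*+\varepsilon(\mathbf R-\mathbf C)\in\mathcal C(\mathbf R^*)$. This vector violates (3). ∎

*Proof of Corollary 1.* Order the classes by decreasing size. Suppose that $m\ge3$ and the sizes are not $(K-2,1,1)$. We find collections to which Theorem 2 applies.

If $m=3$, then $K_1\ge3$ and $K_2\ge2$, so the classes themselves serve. If $m\ge4$ and $K_1\ge3$, use $G_1$, $G_4$ and $G_2\cup G_3$.

If $K_1\le2$, collect classes in order until they contain at least three receivers; they then contain at most four. Form a second collection of exactly two receivers from the next classes. Since $K\ge7$, a class remains. ∎

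## VII. Proof of Theorem 3

### A. Circuits

A *circuit* is a finite list of variables, each with a nonnegative size. Each variable is either a *source* or a *gate*, and each gate has a list of earlier variables as its arguments. Every source $s$ is paired with its own gate $\hat s$ of the same size, which is not an argument of any gate.

A *linear solution* makes the variables binary vectors of the given sizes and the gates linear maps, so that $\hat s=s$ for every source.

An *almost entropic solution* is a limit of entropy functions on the variables with these properties:

- the sources are independent and have entropies equal to their sizes;
- every gate is a function of its arguments and has entropy at most its size;
- every source $s$ is a function of $\hat s$.

**Lemma 5.** For each $N$ there is a circuit whose sizes are integer linear forms in $g$, nonnegative for polymatroids $g$, with the following properties. If $g$ is a binary rank vector, the circuit has a linear solution. If the circuit has an almost entropic solution, then $g\in\overline\Gamma^*_N$.

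The proof is in Appendix B. We now encode an arbitrary circuit using four classes.

### B. Messages and Links

Introduce a *main wire* for each variable, and a *copy wire* for each occurrence of a variable as an argument. Each wire has the size of its variable. We arrange the wires into groups in two ways, called *sides*.

- On side 1, each gate has a group. Its inputs are the copy wires of its arguments, and its output is its main wire. Each source also has a group, with its main wire as input and no output. These source groups are listed last.
- On side 2, each variable has a group. Its input is its main wire, and its outputs are its copy wires. The groups of the variables $\hat s$, which have no outputs, are listed last.

Every wire lies in exactly one group on each side. Every wire other than the main wire of a source is an output exactly once.

On a side with groups $v=1,\dots,M$, introduce two classes, of sizes $2M$ and $M+1$. Give each group $v$ two links: $L_v$, whose capacity is the total size of its inputs, and $P_v$, whose capacity is the total size of its outputs. Assign coordinates in these two classes as follows.

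| Object | Coordinates |
|---|---|
| Input wires of $v$, and link $L_v$ | $(2M-2v+2,\ v)$ |
| Output wires of $v$ | $(2M-2v+1,\ v)$ |
| Link $P_v$ | $(2M-2v+1,\ M+1)$ |

For each source $s$, identify the link $L_v$ of its group on side 1 with the link $L_{v'}$ of the group of $\hat s$ on side 2. This *shared link* keeps its coordinates on both sides. Every other link has zero coordinates on the opposite side.

Each wire $e$ is an independent message $W_e$, with total rate equal to its size and with the four coordinates just assigned. Messages of equal type are bundled together. This defines $\mathbf R^*$ and $\mathbf R$, linearly in the sizes.

Write $P_{<v}=(P_1,\dots,P_{v-1})$, and similarly $P_{\le v}$ and $L_{<v}$. On either side, the links whose two coordinates are at least those of a wire in group $v$ are exactly
$$(L_v,P_{<v})\ \text{ for an input},\qquad(L_v,P_{\le v})\ \text{ for an output}.\tag{13}$$

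### C. From a Linear Solution to a Code

Represent each type $p$ by the set containing the first $p_c$ receivers of each class. A receiver that wants a wire then sees all the links in (13) on its side.

A linear solution prescribes a map $f_v$ from the inputs of each group to its outputs. On side 2 this map is copying. Send
$$P_v=W_{{\rm out}(v)}-f_v(W_{{\rm in}(v)}),$$
and send $L_v=W_{{\rm in}(v)}$ on the unshared links.

By induction along the circuit, each wire equals the value computed for it from the source wires, plus a linear function of the links $P_v$. Hence the main wires of $s$ and $\hat s$ satisfy
$$W_{\hat s}-W_s=\lambda_1(P^{(1)})+\lambda_2(P^{(2)}),$$
where $\lambda_i$ is linear and $P^{(i)}$ is the family of links $P_v$ on side $i$. On the shared link, send
$$W_s+\lambda_1(P^{(1)})=W_{\hat s}-\lambda_2(P^{(2)}).$$
The groups with shared links are listed last and have no outputs. Every wire can therefore be decoded from (13) on each side. Part 4 of Lemma 1 gives $\mathbf R^*\succeq\mathbf R$.

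### D. From a Code to an Almost Entropic Solution

Suppose that $\mathbf R^*\succeq\mathbf R$ for the class-symmetric vectors, and take a limiting entropy function. Now $L_v$, $P_v$ and $W_e$ each stand for the collection of their parts over all sets of the relevant type.

Fix a side. Its receivers jointly decode all messages, and the total capacity of its links equals the total message rate. Its individual links are therefore independent.

If a variable $U$ is a function of each of two subfamilies $F,F'$ of these links, then it is a function of their intersection, because
$$H(U\mid F\cap F')\le I(F;F'\mid F\cap F')=0.$$
A message for a set $A$ is consequently a function of the links seen by all members of $A$ on this side. In particular, every wire is a function of the links in (13).

The wires in groups before $v$ are thus functions of $(L_{<v},P_{<v})$. Their joint entropy equals the total capacity of these links. Hence $P_{<v}$ is in turn a function of those wires, and is independent of $W_{{\rm in}(v)}$. It follows that
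$$H(L_v\mid W_{{\rm in}(v)},P_{<v})=H(L_v\mid P_{<v})-H(W_{{\rm in}(v)})\le0.$$

Now condition on the family $P$ of all links $P_v$ on both sides. Given $P$, the link $L_v$ and the inputs of $v$ determine each other. So the outputs of every group are functions of its inputs. Through the shared link, $W_s$ is a function of $W_{\hat s}$.

The joint entropy of all wires given $P$ is at least their total size minus the total size of the outputs. This difference is the total size of the sources. Given $P$, the source wires determine all the others, so they are conditionally independent and have full entropy.

A conditional entropy vector is a convex combination of entropy vectors. The main wires, conditioned on $P$, therefore form an almost entropic solution.

Apply this construction to the circuit of Lemma 5. We obtain the second implication of Theorem 3, and the first implication for binary rank vectors. Part 2 of Lemma 1 extends the first implication to their closed conic hull. ∎

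### E. Proof of Corollary 2

We use a theorem of R. Chen [12, Theorem 4], specialized to three dimensions and the binary field:

> There is an $N$ such that, for every computably enumerable $D\subseteq\mathbb Q^3$, some integer linear map $\Lambda$ sends each of $\overline\Gamma^*_N$ and $\overline\Gamma^{\rm lin}_N$ onto the set of finite nonnegative combinations of $D$.

Let $\mathcal H\subset\mathbb N$ be computably enumerable and undecidable, and take $D=\{(1,j,j^2):j\in\mathcal H\}$. A probability distribution of variance zero is a point mass. Hence $(1,t,t^2)$ is a nonnegative combination of $D$ exactly when $t\in\mathcal H$. By Theorem 3,
$$t\in\mathcal H\iff\text{some polymatroid }g\text{ has }\Lambda g=(1,t,t^2)\text{ and }\mathbf R_g\in\mathcal C(\mathbf R^*_g).\tag{14}$$
For integer $t$, the polymatroids with $\Lambda g=(1,t,t^2)$ form a rational polyhedron. So does their image under $g\mapsto(\mathbf R^*_g,\mathbf R_g)$, and this image can be computed from $t$. This proves the second assertion.

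Fix a strictly positive $\mathbf R^*$. By Lemma 1, $\mathbf R_g\in\mathcal C(\mathbf R^*_g)$ if and only if
$$\mathbf R^*+\varepsilon(\mathbf R_g-\mathbf R^*_g)\in\mathcal C(\mathbf R^*)\quad\text{for some }\varepsilon>0.$$
If $\mathcal C(\mathbf R^*)$ were semialgebraic, then (14) and the Tarski–Seidenberg theorem would make $\mathcal H$ a semialgebraic subset of $\mathbb R$. An infinite set of integers is not semialgebraic. ∎

## VIII. Conclusion

For $K\ge7$, we have identified exactly the partitions for which rate splitting and linear erasure coding give the latent capacity region. We have also shown that four classes are enough to rule out any semialgebraic description.

Two questions are not settled here. For $K\le6$, Theorems 1 and 2 cover all class sizes except $(1,1,1,1)$, $(1,1,1,1,1)$, $(2,1,1,1)$, $(2,2,1)$ and $(2,2,2)$. For three classes, Theorem 2 shows that further coding operations are needed in general, but we do not know whether finitely many suffice for each choice of sizes.

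## Appendix A: Proof of Lemma 1

*Part 1.* The capacity region of the combination network contains $\mathbf C$, which gives one direction.

For the other, consider any channel whose capacity region contains $\mathbf C$. Use a channel code of rates $(1-\varepsilon)\mathbf C$ to carry the link contents of a code for the combination network. Add independent uniform offsets to these contents, to be subtracted by the receivers. The inputs of the channel code are then independent and uniform, so the overall error probability is at most the sum of the two error probabilities. Some fixed choice of offsets does at least as well. Let $\varepsilon\to0$.

*Part 2.* Transitivity follows from part 1. Changing the block length gives invariance under scaling, and parallel use of two codes gives closure under addition.

Suppose that $\mathbf C_j\succeq\mathbf R_j$ and $(\mathbf C_j,\mathbf R_j)\to(\mathbf C,\mathbf R)$. Let $B$ be the set of receivers that see a link of positive capacity in $\mathbf C$. The cut-set bound gives $R_A=0$ unless $A\subseteq B$, so we may discard the other messages and receivers. The excess of $\mathbf C_j$ over $\mathbf C$ can be sent privately to each member of $B$, using a vanishing fraction of additional time on the network $\mathbf C$. Hence $\mathbf C\succeq\mathbf R$.

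*Part 3.* If $\mathbf C\succeq\mathbf R$, then $\mathbf C+\mathbf Q\succeq\mathbf R+\mathbf Q$ for every $\mathbf Q\ge0$, by addition. Conversely, applying the latter relation $\nu$ times gives $\nu\mathbf C+\mathbf Q\succeq\nu\mathbf R+\mathbf Q$. Divide by $\nu$ and use closedness to recover $\mathbf C\succeq\mathbf R$. Any two pairs with the same difference become equal after adding suitable vectors $\mathbf Q$.

*Part 4.* Average over all permutations that preserve the classes, and use convexity. ∎

## Appendix B: Proof of Lemma 5

Let $[N]=\{1,\dots,N\}$. Start with a source $s$ of size $g([N])$. For each nonempty $S\subseteq[N]$, add two gates with argument $s$: a gate $U_S$ of size $g(S)$, and a gate $E_S$ of size $g([N])-g(S)$.

Given an existing variable $V_0$ and lists $F_1,\dots,F_k$ of existing variables, a *filter* adds the following variables for $j=1,\dots,k$, all of the same size as $V_0$:

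- a source $t_j$;
- a gate $a_j$ with arguments $(V_{j-1},t_j)$;
- a gate $V_j$ with arguments $(a_j,t_j)$;
- a gate $\hat t_j$ with arguments $(a_j,F_j)$.

Its output is $V_k$.

For each $i$, let $Z_i$ be the output of a filter on $U_{\{i\}}$, with one list $U_S$ for each $S\ni i$. Write $Z_S=(Z_i)_{i\in S}$. Let $\hat s$ be the output of a filter on $s$, with one list $(Z_S,E_S)$ for each nonempty $S$.

Suppose that $g$ is a binary rank vector. Regard its subspaces as spaces of linear forms in $s$. Let $U_S$ be a basis of the sum of the subspaces indexed by $S$, and let $E_S$ complete it to a basis of all linear forms. In each filter, put $V_j=V_0$ and $a_j=V_0+t_j$. Every list $F_j$ determines $V_0$ linearly, so $\hat t_j=t_j$ can be computed. This is a linear solution.

Conversely, take an almost entropic solution, and let $T$ be the family of all filter sources. In each filter, $F_j$ is a function of sources other than $t_j$, whereas $t_j$ is a function of $(a_j,F_j)$. Therefore
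$$H(a_j\mid F_j,T)=H(a_j\mid F_j,T\setminus\{t_j\})-H(t_j)\le0.$$
The output $V_k$ is a function of $(a_j,T)$, and hence of $(F_j,T)$, for every $j$.

Applied to the filters defining the $Z_i$, this gives $H(Z_S\mid T)\le H(U_S)\le g(S)$. Applied to the last filter, it gives
$$g([N])=H(s\mid T)\le H(Z_S\mid T)+g([N])-g(S).$$
Thus $g(S)=H(Z_S\mid T)$ for every $S$, and $g\in\overline\Gamma^*_N$. ∎
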